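\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\erw}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\hh}{\widetilde h}
\newcommand{\db}{\overline\partial}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\erfc}{erfc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The eigenvalue intensity for all coupling constants]{The eigenvalue intensity of randomly perturbed non-selfadjoint operators on the circle, for all coupling constants}
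\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study Hager's operator $hD_x+g(x)$ on the circle, perturbed by $\delta$ times a Gaussian matrix of size $\asymp 1/h$. Vogel computed the average density of eigenvalues for $\e^{-1/Ch}<\delta\ll h^{\kappa_0}$, with $\kappa_0$ large, after truncating the Gaussian law and up to an additive error. We prove his formula for every $\delta>0$, without truncation and with a purely relative error, at all points of the range $\Sigma$ of the symbol at distance $\gg h^{2/3}+\delta^4h^{-2}$ from $\partial\Sigma$.

For $\delta\gtrsim h^{2/3}$ this distance is of optimal order, and we compute the density in the remaining layer. For $\delta\asymp h^{2/3}$ it is given by the complex Airy operator. For $h^{2/3}\ll\delta\ll h^{1/2}$ it follows an explicit universal profile, which ends outside $\Sigma$ with an error function. We also determine the density at regular values of the symbol for all monic differential operators on the circle, and obtain a pointwise Weyl law up to $\delta=o(\sqrt h)$.
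\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The eigenvalues of a non-selfadjoint operator can move a long way under a tiny perturbation. Perturbations of norm less than $\varepsilon$ can carry them to any point of the $\varepsilon$-pseudospectrum, the set where the resolvent has norm greater than $1/\varepsilon$ \cite{TE}. For semiclassical operators this set typically fills the range of the principal symbol \cite{Da,DSZ}. One then asks how the eigenvalues spread over that range when the perturbation is random. We describe their average density as a function of the strength of the perturbation.

\subsection{Hager's model}
On $S^1=\R/2\pi\mathbb Z$ let
\begin{equation}\label{hager}
P=hD_x+g(x),\qquad D_x=-i\partial_x,\qquad g\in C^\infty(S^1;\C),
\end{equation}
with symbol $p=\xi+g(x)$. As in \cite{Ha,Vo}, the function $v=\Ima g$ has exactly two critical points, both non-degenerate. We place the minimum at $0$, with
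\[
v(x)=\kappa x^2+\mO(x^3),\qquad \kappa>0 .
\]
The spectrum of $P$ is $\langle g\rangle+h\mathbb Z$, where $\langle g\rangle$ is the mean of $g$. The range of $p$ is the strip $\Sigma=\{0\le\Ima z\le v_{\max}\}$, and we write $d=\dist(z,\partial\Sigma)$.

\subsection{Adding a random perturbation}
Fix a disc $\Omega=\{|z|<r_0\}$, and then a large constant $C_1$. Let $\Pi$ be the orthogonal projection onto the Fourier modes $\e^{ikx}$, $|k|\le C_1/h$, and let $N$ be its rank. Let $Q=\Pi Q\Pi$ have independent $\mathcal N_\C(0,1)$ entries in this basis, and put
\[
P^\delta=P+\delta Q,\qquad \delta>0 .
\]
The norm of $\delta Q$ is typically of order $\delta/\sqrt h$. The average density of eigenvalues is the continuous function $D$ on $\Omega$ such that
\[
\erw\sum_{z\in\Spec P^\delta}\varphi(z)=\int\varphi(z)D(z)\,L(dz),\qquad \varphi\in C_0(\Omega).
\]
Here eigenvalues are counted with multiplicity and $L(dz)$ is Lebesgue measure. The existence of $D$ is part of Proposition \ref{p:exact}.

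\subsection{Previous results and purpose of this work}
Hager \cite{Ha} proved a probabilistic Weyl law in the interior of $\Sigma$. Bordeaux-Montrieux \cite{BM} extended it towards $\partial\Sigma$, and Hager and Sj\"ostrand \cite{HS} to general operators. These results count eigenvalues in domains.

The density itself was found by Vogel \cite[Theorem 2.11]{Vo}. He assumes that $d\gg(h\ln h^{-1})^{2/3}$ and $\sqrt h\,\e^{-S_0/h}<\delta\ll h^{\kappa_0}$, where $S_0>0$ is an action integral and $\kappa_0>4$ is large. He also restricts $Q$ to a ball. His density has the form $\pi^{-1}(\Psi_1+\Psi_2)\e^{-\Theta}$, with error terms in $\Psi_1$, $\Psi_2$ and $\Theta$ and an additive error $\mO(\e^{-1/Ch^2})$. It shows a Weyl law in the bulk and an accumulation of eigenvalues where $\|(P-z)^{-1}\|\asymp1/\delta$. Later work treats the two point function in the bulk \cite{Vo2} and the local statistics in the bulk for general one-dimensional operators \cite{NV}. There too $\delta$ is bounded by a high power of $h$.

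At the other extreme lies the deformed Ginibre ensemble, where the noise is as large as the deterministic matrix. This corresponds to $\delta\asymp\sqrt h$. The limiting density is then that of a Brown measure \cite{BCC,BYZ}, and much is known about local statistics, including the error function at the edge \cite{ASS,LZ,Zh}. An integral representation of the density in finite dimension goes back to Hikami and Pnini \cite{HP}.

Our purpose is to remove both restrictions on $\delta$ from Vogel's theorem and to connect these two regimes. Instead of expanding in powers of $\delta Q$, we start from an exact formula of Hikami--Pnini type. It expresses $D$ through the singular values of a deterministic matrix. The main semiclassical ingredient is that, apart from the smallest ones, these singular values vary slowly with $z$ in the sense of traces (Proposition \ref{p:slow}).

The method needs complex Gaussian entries. We do not treat other laws, random potentials or higher dimensions, and we analyse the boundary layer only for Hager's model.

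\medskip
\noindent\textbf{Outline.} The results are stated in Section \ref{s:main}. Section \ref{s:gr} contains the deterministic estimates and Section \ref{s:form} the exact formula. Section \ref{s:av} deals with the density away from $\partial\Sigma$, and Section \ref{s:bd} with the boundary layer.

\begin{rem}
Constants depend only on the coefficients of $P$, on $\Omega$ and $C_1$, and on the compact sets under discussion. We write $\partial=\partial_z$, $\db=\partial_{\bar z}$ and $\{a,b\}=H_ab=a'_\xi b'_x-a'_xb'_\xi$. In asymptotic statements $a\ll b$ means $a/b\to0$. References to \cite{Vo} follow its arXiv numbering. For the semiclassical calculus see \cite{Zw}.
\end{rem}

\section{Main results}\label{s:main}
\subsection{Auxiliary operator}
Let $t_0\le t_1\le\dots$ be the singular values of $P-z$. The perturbation sees only the truncated resolvent $\Pi(P-z)^{-1}\Pi$. Its inverse on $\Ran\Pi$ extends to a holomorphic matrix $A(z)$, $z\in\Omega$ (Section \ref{s:red}). We denote the singular values of $A(z)$ by $s_0\le\dots\le s_{N-1}$, and put
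\[
\lambda_j=s_j^2/\delta^2 .
\]
The three ingredients of the density are
\begin{equation}\label{defs}
\Psi_1=\frac1h\sum_{\rho\in p^{-1}(z)}\frac1{|\{p,\bar p\}(\rho)|},\qquad
\Theta=\lambda_0=\frac{1}{\delta^2\|\Pi(P-z)^{-1}\Pi\|^{2}},\qquad
\Psi_2=\frac{|\partial\Theta|^2}{\Theta}.
\end{equation}
On $\Spec P$ they are defined by continuity. Note that $\Psi_1/\pi$ is the Weyl density, that is, the density of $(2\pi h)^{-1}p_*(dx\,d\xi)$.

For a finite sequence of positive numbers, or an infinite one with $\sum1/\lambda_j<\infty$, we set
\begin{equation}\label{V}
V\big((\lambda_j)_j\big)=\frac1{2\pi i}\int_0^\infty\!\!\int_{c+i\R}\frac{\e^{s-t}}{(t-s)^2}\prod_j\frac{t+\lambda_j}{s+\lambda_j}\,ds\,dt,\qquad -\min_j\lambda_j<c<0 .
\end{equation}
For a single number this is $E_1(\lambda)=\int_\lambda^\infty\e^{-t}\,dt/t$.

\subsection{Average density of eigenvalues}
\begin{thm}\label{t:main}
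Let $P$ be Hager's operator. There is $C>0$ such that for all $h,\delta>0$ and all $z\in\Omega\cap\Sigma$ with
\begin{equation}\label{range}
d\ge C\big(h^{2/3}+\delta^4h^{-2}\big)
\end{equation}
we have
\begin{equation}\label{main}
D(z)=\frac1\pi(\Psi_1+\Psi_2)\,\e^{-\Theta}\left(1+\mO\Big(\frac h{d^{3/2}}+\e^{-\frac{h\sqrt d}{C\delta^2}}\Big)\right).
\end{equation}
\end{thm}

The next proposition identifies $\Theta$ and $\Psi_2$ with the tunneling quantities of \cite{Vo}. These are evaluated explicitly in Propositions 2.5 and 2.8 of that paper.

\begin{prop}\label{p:compare}
Let $z\in\Omega\cap\Sigma$ and $d\ge Ch^{2/3}$. Let $e,f$ be the normalized singular vectors of $P-z$ for $t_0$. Then
\[
\Theta=\frac{t_0^2}{\delta^2}\big(1+\mO(h^\infty)\big),\qquad \delta\sqrt{\Psi_2}=|(e|f)|\big(1+\mO(h^\infty)\big)+\mO(h^\infty)\,t_0 .
\]
\end{prop}

There is no additive error in \eqref{main} and no error in the exponent. The formula therefore stays asymptotically exact throughout the zone of double exponential decay. It also holds for arbitrarily small $\delta$, when $D$ concentrates at the points of $\Spec P$.

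If $\delta\gtrsim h^{2/3}$, then $\Theta$ and $\Psi_2/\Psi_1$ are $\mO((hd^{-3/2})^\infty)$ by Proposition \ref{p:sing}. In that case \eqref{main} is a pointwise Weyl law, and the accumulation has disappeared from the region \eqref{range}.

\subsection{The density near the boundary}
We begin with the zone that is almost free of eigenvalues.

\begin{prop}\label{p:void}
Let $z\in\Omega$ and $0<\theta<1/2$. If $\delta^2\|\Pi(P-z)^{-1}\Pi\|_\HS^2\le1-2\theta$, then
\[
D(z)\le C_\theta\,\delta^{-2}\e^{-\theta^2\Theta}.
\]
For Hager's operator the hypothesis holds with $\theta=1/4$ if $z\notin\Sigma$ satisfies \eqref{range}. It also holds if $d=\mO(h^{2/3})$ and $\delta\ll h^{2/3}$.
\end{prop}

It remains to consider $\delta\gtrsim h^{2/3}$ and $d=\mO(\delta^4h^{-2})$. We state the results at the lower boundary of $\Sigma$; the upper one is obtained by passing to $P^*$. Let $z_0$ stay in a compact subset of $\Omega\cap\R$. Let $\mu_0(\eta)\le\mu_1(\eta)\le\dots$ be the eigenvalues on $L^2(\R)$ of
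\[
D_X^2+(X^2-\eta)^2+2X=(D_X+iX^2-i\eta)^*(D_X+iX^2-i\eta).
\]
Up to a Fourier transform, $D_X+iX^2$ is a multiple of the complex Airy operator.

\begin{thm}\label{t:airy}
Let $\varrho=\kappa^{1/3}h^{2/3}$ and suppose that $\delta/\varrho\to\tau\in\,]0,\infty[$ as $h\to0$. Then, locally uniformly in $\eta\in\R$,
\[
\varrho^2D(z_0+i\varrho\eta)\longrightarrow\frac1{4\pi}\frac{d^2}{d\eta^2}V\Big(\big(\mu_j(\eta)/\tau^2\big)_{j\ge0}\Big).
\]
\end{thm}

Given a measure $\nu$ on $\C$, put $I(\mu,\zeta)=\int(\mu+|w-\zeta|^2)^{-1}\nu(dw)$. Where $I(0,\zeta)>1$, let $\mu_*>0$ solve $I(\mu_*,\zeta)=1$ and set
\[
\mathcal B_\nu(\zeta)=\frac1\pi\left(\mu_*|\partial_\mu I|+\frac{|\partial_\zeta I|^2}{|\partial_\mu I|}\right)(\mu_*,\zeta).
\]
Where $I(0,\zeta)<1$, set $\mathcal B_\nu(\zeta)=0$. For a probability measure $\nu$ this is the known Brown density of a normal element plus a free circular one \cite{BCC,BYZ}.

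\begin{thm}\label{t:free}
As $h\to0$, the following limits hold locally uniformly.

\smallskip
\noindent{\rm(a)} Let $h^{2/3}\ll\delta\ll h^{1/2}$ and $\varrho=\delta^4/(\kappa h^2)$. Let $\nu$ be the image of $dX\,d\xi/2\pi$ under $\xi+iX^2$, so that
\[
I(\mu,i\eta)=\frac12\int_\R\frac{dX}{\sqrt{\mu+(X^2-\eta)^2}} .
\]
Then $\delta^2D(z_0+i\varrho\eta)\to\mathcal B_\nu(i\eta)$ for $\eta\ne-\pi^2/4$. The limit is positive for $\eta>-\pi^2/4$ and zero for $\eta<-\pi^2/4$. Moreover, there is $y_h=-\frac{\pi^2}4\varrho\,(1+o(1))$ with $\delta\|\Pi(P-z_0-iy_h)^{-1}\Pi\|_\HS=1$, and
\[
\delta^2D(z_0+iy_h-i\delta\theta)\longrightarrow\frac1{6\pi}\erfc\Big(\sqrt{\tfrac23}\,\theta\Big),\qquad\theta\in\R .
\]

\noindent{\rm(b)} Let $\delta/\sqrt h\to\tau\in\,]0,\infty[$, and let $\nu$ be the image under $p$ of $\tau^2\mathbf 1_{|\xi|\le C_1}dx\,d\xi/2\pi$. Then $\delta^2D(z)\to\mathcal B_\nu(z)$ on $\{z\in\Omega:I(0,z)\ne1\}$.

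\smallskip
\noindent{\rm(c)} If $\delta\gg\sqrt h$, then $\delta^2D(z)\to1/\pi$ on $\Omega$.
\end{thm}

Parts (b) and (c) are results of a familiar type for deformed Ginibre matrices. They are included to complete the range of $\delta$.

\begin{rem}
For $h^{2/3}\lesssim\delta\ll h^{1/2}$, condition \eqref{range} is of optimal order. Take $\Ima z=\varrho\eta$ with $0<\eta\le1$ in Theorem \ref{t:airy} or \ref{t:free}(a). In the limit, $\delta^2D$ and $\Theta$ are bounded uniformly in $\eta$, whereas $\delta^2\Psi_1\asymp\eta^{-1/2}$. So the ratio of $D$ to the main term of \eqref{main} is $\mO(\sqrt\eta)$.
\end{rem}

\subsection{General operators}
Now let
\begin{equation}\label{gen}
P=(hD_x)^m+\sum_{k<m}g_k(x)(hD_x)^k,\qquad p=\xi^m+\sum_{k<m}g_k(x)\xi^k,
\end{equation}
with arbitrary $g_k\in C^\infty(S^1;\C)$. This includes Schr\"odinger operators with complex potentials. Let $\Omega_0\subset\Omega\cap p(T^*S^1)$ be a compact set of regular values of $p$. For $z\in\Omega_0$ the function $p-z$ has winding number zero on the circles $\xi=\pm C_1$. Hence $p^{-1}(z)$ consists of $J$ points $\rho_+^i$ where $\frac1{2i}\{p,\bar p\}>0$ and $J$ points $\rho_-^i$ where it is negative. The number $J\ge1$ is locally constant.

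\begin{thm}\label{t:gen}
For $h$ small, $0<\delta\le\sqrt h/C$ and $z\in\Omega_0\setminus\Spec P$,
\[
D(z)=\frac1\pi\partial\db\,V(\lambda_0,\dots,\lambda_{J-1})+\mO\big(1+h^{-1}\e^{-h/C\delta^2}\big).
\]
If $J=1$, then \eqref{main} holds with $d=1$. For any $J$ and any fixed $L$, if $h^L\le\delta\le\sqrt h/C$, then on all of $\Omega_0$
\[
D(z)=\frac1{2\pi h}\sum_{\rho\in p^{-1}(z)}\frac1{|\{\Rea p,\Ima p\}(\rho)|}+\mO_L\big(1+h^{-1}\e^{-h/C\delta^2}\big).
\]
\end{thm}

\section{Grushin problem and quasimodes}\label{s:gr}
\subsection{Reduction to a matrix}\label{s:red}
Here $P$ is as in \eqref{gen} and $z\in\Omega$ is arbitrary. Put $\Pi^\perp=1-\Pi$. We take $C_1$ so large that $|\Rea(p-z)|\ge2$ for $|\xi|\ge C_1/4$, and that
\[
P_\perp-z:=\Pi^\perp(P-z)\Pi^\perp=(1+\mO(1/C_1))(hD_x)^m
\]
is invertible on $\Ran\Pi^\perp$. Define
\[
A(z)=\Pi(P-z)\Pi-K(z),\qquad K(z)=\Pi P\Pi^\perp(P_\perp-z)^{-1}\Pi^\perp P\Pi .
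\]
By the Schur complement formula \cite{SZ}, $A(z)^{-1}=\Pi(P-z)^{-1}\Pi$. Likewise the eigenvalues of $P^\delta$ in $\Omega$, with multiplicities, are the zeros of $\det(A(z)+\delta Q)$. All derivatives of $A$ are $\mO(1)$, and we write $A'=\partial A$. We choose orthonormal bases $e_j,f_j$ of $\Ran\Pi$ with $Ae_j=s_jf_j$.

Let $\chi=\chi(hD_x)$, where $\chi\in C_0^\infty(]-C_1,C_1[;[0,1])$ equals $1$ for $|\xi|\le C_1/2$. The Fourier coefficients of the $g_k$ decay rapidly, so $\Pi^\perp P\chi$ and $\chi P\Pi^\perp$ are $\mO(h^\infty)$. Hence, for every $k\ge0$ and $u\in\Ran\Pi$,
\begin{equation}\label{K}
\chi\,\partial^kK,\ (\partial^kK)\chi=\mO(h^\infty),\qquad\|(\partial^kK)u\|\le C_k\|\Pi^\perp Pu\|\le C_k\|(P-z)u\| .
\end{equation}

Call $u$ \emph{localized} if $(1-\chi)u=\mO(h^\infty)$ in every Sobolev norm. For such $u$,
\begin{equation}\label{loc}
A\Pi u=(P-z)u+\mO(h^\infty),\qquad A'\Pi u=-u+\mO(h^\infty),
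\end{equation}
and similarly for the adjoints. By ellipticity, unit vectors in the spectral subspace of $(P-z)^*(P-z)$ or $(P-z)(P-z)^*$ for $[0,1]$ are localized. Since $A^{-1}$ is a compression of the resolvent, the min-max principle gives
\begin{equation}\label{st}
t_j\le s_j\quad\text{for all }j<N,\qquad s_j\le t_j+\mO(h^\infty)\quad\text{if }t_j\le1 .
\end{equation}

We shall also need
\begin{equation}\label{PA}
\|(P-z)u\|\le C(\|Au\|+h\|u\|),\qquad u\in\Ran\Pi .
\end{equation}
To see this, note that $A=(hD_x)^m+\mO(C_1^{m-1})$ and $[A,\chi]=\mO(h)$. Thus
\[
\|(1-\chi)u\|\le\|A(1-\chi)u\|\le\|Au\|+Ch\|u\| .
\]
The difference $(P-z)u-Au=\Pi^\perp Pu+Ku$ has norm at most $C\|(1-\chi)u\|+\mO(h^\infty)\|u\|$, and \eqref{PA} follows.

\subsection{A priori estimates}
For Hager's operator write $P-z=T+iW$, with $T=hD_x+\Rea(g-z)$ and $W=v-\Ima z$. Then
\begin{equation}\label{witten}
(P-z)^*(P-z)=T^2+W^2+hv',\qquad(P-z)(P-z)^*=T^2+W^2-hv' .
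\end{equation}
Non-degeneracy gives $v'^2\le C(|W|+d)$, and therefore
\begin{equation}\label{young}
h|v'|\le\tfrac12W^2+C(h\sqrt d+h^{4/3}).
\end{equation}
The set $\{|W|\le r\}$ consists of at most two arcs, of total length $\mO(r(d+r)^{-1/2})$. On an arc, $T$ is gauge equivalent to $hD_x$. Neumann bracketing now yields, for every $z\in\Omega$,
\begin{equation}\label{count}
\#\{j:t_j^2\le\mu\}\le\frac{C\mu}{h(d+\sqrt\mu)^{1/2}},\qquad\mu\ge h\sqrt d+h^{4/3}.
\end{equation}

In the rest of this section and in Section \ref{s:av} we treat two cases together.
\begin{itemize}
\item[(H)] $P$ is Hager's operator, $z\in\Omega\cap\Sigma$, and $J=1$.
\item[(G)] $P$ is as in \eqref{gen}, $z\in\Omega_0$, and we put $d=1$.
\end{itemize}
In both cases we set
\[
\hh=hd^{-3/2},\qquad\omega=h\sqrt d ,
\]
and assume that $\hh$ is small. Then $\Psi_1\asymp1/\omega$ and $d^{-2}=\hh/\omega$, and any $\mO(h^\infty)$ is also $\mO(\hh^\infty\sqrt\omega)$.

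We have $\|(P-z)^*u\|\le C(\|(P-z)u\|+\sqrt\omega\|u\|)$. In case (H) this follows from \eqref{witten} and \eqref{young}. In case (G) it follows from ellipticity and $[P,P^*]=\mO(h):H_h^m\to H_h^{-m}$. Let $\mathcal I$ be the set of symbols $c_1(p-z)+c_2\overline{(p-z)}$, where $c_1,c_2$ are smooth in $(x,\xi,z)$ and bounded with all derivatives. By the symbol calculus, a pseudodifferential operator $B$ with principal symbol in $\mathcal I$ satisfies
\begin{equation}\label{ideal}
\|Bu\|\le C\big(\|(P-z)u\|+\sqrt\omega\,\|u\|\big).
\end{equation}

\subsection{Quasimodes and singular values}
For $j<J$ put
\[
\psi_j=\sum_{k\ge J}\frac{|(A'e_j|f_k)|^2+|(A'e_k|f_j)|^2}{s_k^2-s_j^2},\qquad\psi=\sum_{j<J}\psi_j .
\]

\begin{prop}\label{p:sing}
In cases {\rm(H)} and {\rm(G)} the following hold.
\begin{itemize}
\item[(i)] For $k\ge J$, we have $s_k^2\ge\omega k/C$ and $\sum_{j\ge k}s_j^{-2}\le C\omega^{-1}\ln\big(2+1/(k\hh)\big)$.
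\item[(ii)] $s_{J-1}^2=\mO(\hh^\infty)\,\omega$, and $(A'e_k|f_j)=\mO(\hh^\infty)$ for $j,k<J$.
\item[(iii)] $\psi=\Psi_1(1+\mO(\hh))$ and $s_J^2\asymp\omega$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step I: lower bounds.} In case (H), \cite[Proposition 3.7]{Vo} states that $t_1^2\ge h\sqrt d/C$ when $\hh$ is small. With \eqref{count} this gives $t_j^2\ge C^{-1}\max(\omega j,(hj)^{4/3})$ for $j\ge1$. The two expressions agree at $j=1/\hh$, and (i) follows from \eqref{st}.

In case (G) we use the usual harmonic approximation. Take microlocal cut-offs $\chi_\rho$ equal to $1$ near the points $\rho=(x_\rho,\xi_\rho)\in p^{-1}(z)$. By \eqref{ideal},
\begin{multline}\label{osc}
\sum_\rho\big(\|(x-x_\rho)\chi_\rho u\|+\|(hD_x-\xi_\rho)\chi_\rho u\|\big)+\Big\|\Big(1-\sum_\rho\chi_\rho\Big)u\Big\|\\
\le C\big(\|(P-z)u\|+\sqrt h\|u\|\big).
\end{multline}
Suppose that each $\chi_\rho u$ is orthogonal to the first $k\le1/h$ semiclassical Hermite functions centred at $\rho$. Then the left side is at least $\sqrt{kh}\,\|u\|/C$. Hence $t_{2Jk}^2\ge kh/C$ for $C\le k\le1/h$.

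Next suppose that $t_J^2=o(h)$ along a sequence. Move each $\rho$ to the origin and dilate by $\sqrt h$. The equation $(p'_xX+p'_\xi D_X)U=0$ has one $L^2$ solution, up to a factor, at each $\rho_+^i$, and none at $\rho_-^i$. We can thus choose unit vectors $u$ with $(P-z)u=o(\sqrt h)$ such that the rescaled $\chi_\rho u$ are orthogonal to these $J$ solutions. By \eqref{osc} the rescaled functions are precompact in $L^2(\R)$. Their limits solve the equation, so they vanish. This contradicts $\|u\|=1$. Hence $t_J^2\ge h/C$, and (i) follows since $N=\mO(1/h)$.

\smallskip
\textbf{Step II: quasimodes.} For each $\rho_+^i=(x_+,\xi_+)$ we construct localized functions $u_i\perp w_i$, with $\|u_i\|=1$ and
\begin{equation}\label{qm}
(P-z)u_i=\mO(\hh^\infty\sqrt\omega),\quad(P-z)w_i=u_i+\mO(\hh^\infty),\quad\|w_i\|^2=\frac{1+\mO(\hh)}{h|\{p,\bar p\}(\rho_+^i)|}.
\end{equation}

In case (H) we have $-v'(x_+)\asymp\sqrt d$. Let $u$ be the normalization of
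\[
\chi_0(X)\exp\Big(\frac ih\int_{x_+}^x(z-g)\Big),\qquad X=\frac{x-x_+}{\sqrt d},
\]
where $\chi_0$ is a cut-off to a small fixed neighbourhood of $0$. Put $w=\frac ih(x-\bar x)u$, where $\bar x=(xu|u)$. Then $|u|^2$ is proportional to $\chi_0^2\e^{-\phi(X)/\hh}$, with $\phi$ bounded in $C^\infty$, $\phi'(0)=0$ and $\phi''\asymp1$. This gives the two equations in \eqref{qm}, with errors exponentially small in $1/\hh$. By Laplace's method the variance of $x$ is $h(1+\mO(\hh))/(2|v'(x_+)|)$, which gives $\|w\|^2$. Finally, each application of $T$ to $u$ or $w$ gains a factor $\sqrt\omega$. Since $T$ is elliptic on the support of $1-\chi$, both functions are localized.

In case (G) we take the normalized WKB quasimode $u=h^{-1/4}a(x,z;h)\e^{i\phi(x,z)/h}$ of \cite{Da,DSZ}. Here $\phi'_x$ is the simple root of $p(x,\cdot)=z$ which equals $\xi_+$ at $x_+$, and $a$ is a compactly supported classical symbol, elliptic at $x_+$. The construction is smooth in $z$, and $(P-z)u=\mO(h^\infty)$ together with its $z$-derivatives. Put $w=\partial u-(\partial u|u)u$. Then $\|w\|^2$ is the variance of $\partial u/u=h^{-1}(i\partial\phi+\mO(h))$ with respect to $|u|^2dx$. At $x_+$,
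\[
\partial\phi'_x=1/p'_\xi,\qquad\Ima\phi''_{xx}=|\{p,\bar p\}|/(2|p'_\xi|^2),
\]
so Laplace's method gives \eqref{qm} again.

The same construction yields $\tilde u_i,\tilde w_i$ for $(P-z)^*$ at $\rho_-^i$. After normalization, functions attached to different points are orthogonal up to $\mO(\hh^\infty)$.

\smallskip
\textbf{Step III.} By \eqref{loc}, \eqref{qm} and min-max, $s_{J-1}^2=\mO(\hh^\infty)\omega$. Since $s_J^2\ge\omega/C$, the $\Pi u_i$ are within $\mO(\hh^\infty)$ of an orthonormal basis of the span of $e_0,\dots,e_{J-1}$. The same holds for the $\Pi\tilde u_i$ and $f_0,\dots,f_{J-1}$. As $A'\Pi u_i=-u_i+\mO(h^\infty)$ and $(u_i|\tilde u_j)=\mO(\hh^\infty)$, we obtain (ii).

Next, $u_i=A\Pi w_i+\mO(\hh^\infty)$ and $(A\Pi w_i|f_k)=s_k(w_i|e_k)$. So, modulo $\mO(\hh^\infty/\omega)$,
\[
\sum_{j<J}\sum_{k\ge J}\frac{|(A'e_j|f_k)|^2}{s_k^2-s_j^2}\equiv\sum_i\sum_{k\ge J}\frac{|(u_i|f_k)|^2}{s_k^2}\equiv\sum_i\sum_{k\ge J}|(w_i|e_k)|^2\equiv\sum_i\|w_i\|^2 .
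\]
The other half of $\psi$ gives $\sum\|\tilde w_i\|^2$ in the same way. Thus $\psi=\Psi_1(1+\mO(\hh))$. Since $\psi\le C/s_J^2$, we also get $s_J^2\le C\omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:compare}]
By continuity we may assume that $z\notin\Spec P$. Write $(P-z)^{-1}=t_0^{-1}(\cdot|f)e+E$, where $Ef=E^*e=0$ and $\|E\|=1/t_1\le C\omega^{-1/2}$. Since $e$ and $f$ are localized, $s_0=t_0(1+\mO(h^\infty))$. As $t_0\le t_1/2$, it follows that, up to phases, $e_0=e+\mO(h^\infty)$ and $f_0=f+\mO(h^\infty)$.

First order perturbation theory gives $\delta\sqrt{\Psi_2}=|(A'e_0|f_0)|$. Differentiating $A^{-1}$, we find $(A'e_0|f_0)=-s_0^2\big((P-z)^{-1}f_0\,\big|\,((P-z)^{-1})^*e_0\big)$. The two vectors in this scalar product are $t_0^{-1}(1+\mO(h^\infty))e+\mO(h^\infty)$ and $t_0^{-1}(1+\mO(h^\infty))f+\mO(h^\infty)$. This proves the claim.
\end{proof}

\subsection{Dependence of the singular values on $z$}
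Let
\[
F(\mu)=\sum_{j\ge J}\frac1{\mu+s_j^2},\qquad\mathcal S=\big\{\mu:|\arg(\mu+s_J^2/2)|\le3\pi/4\big\}.
\]
Because of the gap between $s_{J-1}$ and $s_J$, the function $F$ is smooth in $z$. For $\mu\in\mathcal S$ and $j\ge J$,
\begin{equation}\label{sector}
|\mu+s_j^2|\ge s_j^2/3,\qquad|\mu+s_j^2|\ge(|\mu|+s_j^2)/C .
\end{equation}
From now on $\partial^\alpha$ stands for one of $1,\partial,\db,\partial\db$.

\begin{prop}\label{p:slow}
In cases {\rm(H)} and {\rm(G)}, we have $|\partial^\alpha F(\mu)|\le Cd^{-|\alpha|}F(|\mu|)$ for all $\mu\in\mathcal S$.
\end{prop}

\begin{proof}
The idea is to compensate a change of $z$ by a unitary conjugation.

\smallskip
\textbf{Step I.} For two real vector fields $Z$ in the $z$-plane we find a real symbol $q(x,\xi,z)$, supported in $|\xi|<C_1/2$, with
\begin{equation}\label{tangent}
(Z+H_q)(p-z)\in\mathcal I .
\end{equation}
In case (G) let $Z$ be $\partial_{\Rea z}$ or $\partial_{\Ima z}$. Choose $q$ affine near each $\rho(z)\in p^{-1}(z)$, with $H_q=Z\rho(z)$ at that point. Then $Z+H_q$ is tangent to the manifold $\{p=z\}$, which is \eqref{tangent}.

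In case (H) put $y=\Ima z$. For $Z=\partial_{\Rea z}$ take the periodic function
\[
q=-\int_0^x\big(1-2\pi W^2/\|W\|_{L^2}^2\big).
\]
Then $(Z+H_q)(p-z)=-2\pi W^2/\|W\|_{L^2}^2$. For $Z=y(v_{\max}-y)\partial_y$ take $q=a(x)\Rea(p-z)$, where $a=v(v_{\max}-v)/v'$ is smooth by non-degeneracy. Then
\[
(Z+H_q)(p-z)=i(v_{\max}-v-y)W-a'\Rea(p-z).
\]
Both expressions lie in $\mathcal I$, uniformly up to $\partial\Sigma$. This remains true when we cut $q$ off in the region $|\xi|>C_1/3$, where $p-z$ is invertible.

\smallskip
\textbf{Step II.} Let $\mathcal Y=\frac ih\chi\,\mathrm{Op}(q)\chi$, with $\mathrm{Op}(q)$ selfadjoint, and let $\mathcal D=Z+[\mathcal Y,\cdot\,]$. Since $\mathcal Y=\Pi\mathcal Y\Pi$, the map $\mathcal D$ is a derivation on matrix functions on $\Ran\Pi$. It commutes with taking adjoints, and $\tr\mathcal DB=Z\tr B$.

The real field $Z+H_q$ preserves $\mathcal I$ by \eqref{tangent}. So $\mathcal D^k(P-z)$ has principal symbol in $\mathcal I$ for $k=1,2$. By \eqref{K},
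\[
\mathcal D^kA=\Pi\,\mathcal D^k(P-z)\,\Pi-Z^kK+\mO(h^\infty).
\]
Now \eqref{ideal}, \eqref{K} and \eqref{PA} give
\begin{equation}\label{rel}
\|(\mathcal D^kA)u\|\le C(\|Au\|+\sqrt\omega\|u\|),\qquad k=1,2 .
\end{equation}

\smallskip
\textbf{Step III.} Let $\mu\in\mathcal S$ with $|\mu|\ge s_J^2/4$, and put $G=(|\mu|+A^*A)^{-1/2}$. By \eqref{sector}, Proposition \ref{p:sing} and \eqref{rel},
\[
(\mu+A^*A)^{-1}=G\,\mO(1)\,G,\qquad G\,\mathcal D^k(A^*A)\,G=\mO(1).
\]
Differentiating the resolvent, we get, for $k\le2$,
\[
Z^k\tr(\mu+A^*A)^{-1}=\mO(\tr G^2)=\mO(F(|\mu|)).
\]
If $|\mu|\ge s_J^2/3$, then
\[
\sum_{j<J}\frac1{\mu+s_j^2}=\frac1{2\pi i}\oint_{|\mu'|=s_J^2/4}\frac{\tr(\mu'+A^*A)^{-1}}{\mu-\mu'}\,d\mu' .
\]
We differentiate this with the contour fixed. The result is $\mO(s_J^2|\mu|^{-1}F(s_J^2/4))$, which is $\mO(F(|\mu|))$ because $rF(r)$ increases with $r$. Hence $Z^kF(\mu)=\mO(F(|\mu|))$ for such $\mu$. The maximum principle extends this bound to $|\mu|\le s_J^2/3$. In case (H) we have $y(v_{\max}-y)\asymp d$, and the proposition follows.
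\end{proof}

\section{A formula for the intensity measure}\label{s:form}
We claim no novelty for the existence of exact formulas of the following kind; see \cite{HP}. We include a proof because we need a version for holomorphic families of matrices.

\begin{lem}\label{l:logdet}
Let $B$ be an invertible $N\times N$ matrix, and let $\lambda_j$ be the eigenvalues of $B^*B$. Then
\[
\erw\ln|\det(B+Q)|^2=\ln|\det B|^2+V(\lambda_0,\dots,\lambda_{N-1}).
\]
\end{lem}

\begin{proof}
By continuity we may assume that the $\lambda_j$ are distinct. Let $k(\lambda,x)$ be the density of $|\sqrt\lambda+\alpha|^2$ for $\alpha\sim\mathcal N_\C(0,1)$, and put $\mathcal Kq(\lambda)=\int k(\lambda,x)q(x)\,dx$. By \cite{Ja,KO}, the unordered eigenvalues of $(B+Q)^*(B+Q)$ have the joint density
\[
\frac1{N!}\frac{\Delta(x)}{\Delta(\lambda)}\det\big(k(\lambda_i,x_j)\big),
\]
where $\Delta$ is the Vandermonde determinant.

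The operator $\mathcal K$ is unipotent on polynomials of degree $<N$. Let $l_i$ be the Lagrange polynomials of the nodes $\lambda_j$, and put $q_i=\mathcal K^{-1}l_i$. Then $\Delta(x)/\Delta(\lambda)=\det(q_i(x_j))$. Andr\'eief's identity gives
\[
\erw\prod_j(1+\varepsilon\ln x_j)=\det\big(\delta_{ik}+\varepsilon\,\mathcal K(q_k\ln)(\lambda_i)\big),
\]
and hence $\erw\sum_j\ln x_j=\sum_i\mathcal K(q_i\ln)(\lambda_i)$.

For every polynomial $q$ we have
\begin{equation}\label{Klog}
\mathcal K(q\ln)(\lambda)=\ln\lambda\cdot\mathcal Kq(\lambda)+2\big(\ln(1+\partial_\lambda)\mathcal Kq\big)(\lambda)+\int_0^\infty\frac{\e^{-t-\lambda}}{t+\lambda}\,\mathcal Kq(-t)\,dt .
\end{equation}
It suffices to check this for $q=\e^{-ax}$ with $a$ small, and to expand in powers of $a$. Averaging over the argument of $\alpha$ shows that $\erw\ln|b+\alpha|^2=\ln|b|^2+E_1(|b|^2)$. Completing the square then gives
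\[
\mathcal Kq=\frac{\e^{-a\lambda/(1+a)}}{1+a},\qquad\mathcal K(q\ln)=\Big(\ln\lambda-2\ln(1+a)+E_1\Big(\frac\lambda{1+a}\Big)\Big)\mathcal Kq ,
\]
which is \eqref{Klog} term by term.

Apply \eqref{Klog} to $q_i$ at $\lambda_i$ and sum over $i$. The first terms add up to $\ln|\det B|^2$. The second terms add up to twice the trace of the nilpotent operator $\ln(1+\partial_\lambda)$, which is zero. The third terms are the contributions of the residues at $s=-\lambda_i$ in \eqref{V}.
\end{proof}

We return to $\lambda_j=s_j^2/\delta^2$, with $z\in\Omega\setminus\Spec P$. Put
\[
\Phi(t)=\sum_j\ln(t+\lambda_j)-t,\qquad M(t)=\sum_j\frac1{t+\lambda_j},\qquad R(t,s)=\int_0^1M(s+\theta(t-s))\,d\theta ,
\]
so that $\Phi(t)-\Phi(s)=(t-s)(R-1)$. The matrix $b_{jk}=\delta^{-1}(A'e_k|f_j)$ has norm $\mO(1/\delta)$. Differentiating $\ln\det(t+\delta^{-2}A^*A)$ gives
\begin{equation}\label{dPhi}
\partial\Phi(t)=\sum_j\frac{\sqrt{\lambda_j}\,b_{jj}}{t+\lambda_j},\qquad\partial\db\Phi(t)=\sum_{j,k}\frac{t\,|b_{jk}|^2}{(t+\lambda_j)(t+\lambda_k)} .
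\end{equation}
Taking divided differences,
\begin{equation}\label{dR}
\begin{gathered}
\partial R=-\sum_j\frac{\sqrt{\lambda_j}\,b_{jj}}{(t+\lambda_j)(s+\lambda_j)},\\
\partial\db R=\sum_{j,k}\frac{(\lambda_j\lambda_k-ts)|b_{jk}|^2}{(t+\lambda_j)(t+\lambda_k)(s+\lambda_j)(s+\lambda_k)},
\end{gathered}
\end{equation}
and $\db R$ is given by the first formula with $\overline{b_{jj}}$. Let $t\ge0$ and $\Rea s=c\ge-\lambda_0/2$. Then $|s+\lambda_j|\ge\max(|s|,c+\lambda_j,\lambda_j/2)$, and therefore
\begin{equation}\label{amp}
|\partial R\,\db R|\le\frac C{\delta^2}\min\Big(\frac{M(c)^2}{t+\lambda_0},\frac{M(0)^2}{|s|}\Big),\qquad|\partial\db R|\le\frac C{\delta^2}\min\Big(\frac{M(c)}{t+\lambda_0},\frac{M(0)}{|s|}\Big).
\end{equation}

\begin{prop}\label{p:exact}
The density $D$ exists and is smooth on $\Omega$. Outside $\Spec P$ we have $\pi D=\partial\db V(\lambda_0,\dots,\lambda_{N-1})$. For every $c\ge-\lambda_0/2$, with $c_+=\max(c,0)$,
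\begin{equation}\label{exact}
\pi D=(\partial\db\Phi)(c_+)+\frac1{2\pi i}\int_0^\infty\!\!\int_{c+i\R}\e^{\Phi(t)-\Phi(s)}\Big(\partial R\,\db R+\frac{\partial\db R}{t-s}\Big)ds\,dt .
\end{equation}
\end{prop}

\begin{proof}
By the Poincar\'e--Lelong formula and Fubini's theorem, the intensity measure is $\pi^{-1}\partial\db\,\erw\ln|\det(A/\delta+Q)|^2$. The expectation is a Gaussian convolution, so it is smooth in $A$. Outside $\Spec P$ the function $\ln|\det A|^2$ is harmonic, and Lemma \ref{l:logdet} gives the first formula.

For $c<0$, \eqref{exact} follows by differentiating under the integral, since $\partial\db\Phi(0)=0$. When we move the contour to $c\ge0$, we cross the simple pole $s=t$ for $0<t<c$. Its contribution is $\int_0^c\partial\db M(t)\,dt=\partial\db\Phi(c)$.
\end{proof}

Since $D$ is continuous, we may assume from now on that $z\notin\Spec P$. Let $t_*>-\lambda_0$ be the critical point of $\Phi$, so that $M(t_*)=1$. Put
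\[
\beta=\sum_j(t_*+\lambda_j)^{-2},\qquad a_j=\beta^{-1}(t_*+\lambda_j)^{-2}.
\]
Then $\sum a_j=1$ and $1\le t_*+\lambda_0\le1/\beta$.

\begin{lem}\label{l:saddle}
Let $t=t_*+X/\sqrt\beta\ge0$ and $s=t_*+iY/\sqrt\beta$. Put $\varkappa=\max\big(1,\frac{t_*+\lambda_0}{t+\lambda_0}\big)$. Then
\[
\varkappa\,|\e^{\Phi(t)-\Phi(s)}|\le C\e^{-|X|/2}\prod_j(1+a_jY^2)^{-1/2},\qquad R(t,t_*)^2\le\varkappa .
\]
If $a_0\to0$, then $\e^{\Phi(t)-\Phi(s)}\to\e^{-(X^2+Y^2)/2}$ for fixed $X,Y$.
\end{lem}

\begin{proof}
The product over $j$ is exactly $|\e^{\Phi(t_*)-\Phi(s)}|$. With $x_j=\sqrt{a_j}\,X$ we have
\[
\Phi(t)-\Phi(t_*)=\sum_j\big(\ln(1+x_j)-x_j\big).
\]
For $X\ge0$ this is at most $-X^2/(2+2X)$, and $\varkappa=1$. For $X<0$ we have $-1<x_j<0$ and $\varkappa=(1+x_0)^{-1}$. Using $\ln(1+x_j)-x_j\le-x_j^2/2$ for $j\ge1$, we get $\varkappa\,\e^{\Phi(t)-\Phi(t_*)}\le\e^{3/2-X^2/2}$.

Next, $R(t,t_*)=\sum_j(t_*+\lambda_j)^{-1}\ln(1+x_j)/x_j$, and $\ln(1+x)/x\le(1+x)^{-1/2}$. This gives the second bound. The last statement follows by Taylor expansion.
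\end{proof}

\section{Average density of eigenvalues}\label{s:av}
We work in case (H) or (G), and assume that $\hh$ and $\epsilon:=\delta^2/\omega$ are small. In case (H) this is exactly \eqref{range}. We separate the $J$ small singular values from the others by putting
\[
\Phi_0(t)=\sum_{j<J}\ln(t+\lambda_j)-t,\qquad\ell(t)=\sum_{j\ge J}\ln\Big(1+\frac t{\lambda_j}\Big),\qquad r(t,s)=\frac{\ell(t)-\ell(s)}{t-s}.
\]
Let $R_0=R-r$, so that $\Phi_0(t)-\Phi_0(s)=(t-s)(R_0-1)$. Write $V=V(\lambda_0,\dots,\lambda_{N-1})$ and $V_0=V(\lambda_0,\dots,\lambda_{J-1})$. Finally, let
\[
\sigma=\sum_{j\ge J}\frac1{\lambda_j},\qquad\gamma=\sum_{j,k<J}|b_{jk}|^2+\sum_{j<J}\lambda_j\psi_j .
\]
Proposition \ref{p:sing} gives
\begin{equation}\label{small}
\sigma\le C\epsilon\ln(1/\hh),\quad\gamma=\mO(\hh^\infty)\delta^{-2},\quad\sigma\gamma=\mO(\hh^\infty/\omega),\quad\sigma\lambda_{J-1}=\mO(\hh^\infty).
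\end{equation}

The derivatives of $\Phi_0$ are the polar parts of the rational functions \eqref{dPhi} at the poles $-\lambda_j$, $j<J$. Thus
\begin{equation}\label{dPhi0}
\begin{gathered}
\partial\Phi_0(t)=\sum_{j<J}\frac{\sqrt{\lambda_j}\,b_{jj}}{t+\lambda_j},\\
\partial\db\Phi_0(t)=\sum_{j,k<J}\frac{t\,|b_{jk}|^2}{(t+\lambda_j)(t+\lambda_k)}-\sum_{j<J}\frac{\lambda_j\psi_j}{t+\lambda_j}.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{res0}
\partial\db\big(\Phi_0(t)-\Phi_0(0)\big)=\psi+\mO(\gamma),\qquad t\ge1/2 .
\end{equation}
Taking divided differences as in \eqref{dR}, we get, for $t\ge0$, $|s|\ge1/2$ and $|\arg s|\le3\pi/4$,
\begin{equation}\label{dR0}
|\partial R_0|^2+|\db R_0|^2+|\partial\db R_0|\le\frac{C\gamma}{t+\lambda_0}.
\end{equation}

Since $\ell'(t)=\delta^2F(\delta^2t)$, Proposition \ref{p:slow} controls the derivatives of $r$. We shall use the identity
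\begin{equation}\label{diff}
V-V_0=\frac1{2\pi i}\int_0^\infty\!\!\int_{c+i\R}\e^{\Phi_0(t)-\Phi_0(s)}\frac{\tilde r}{t-s}\,ds\,dt,\qquad\tilde r=r\int_0^1\e^{\theta(t-s)r}d\theta ,
\end{equation}
where $-\lambda_0<c<0$. If the segment $[s,t]$ lies in $\delta^{-2}\mathcal S$, then $|r|\le3\sigma$ by \eqref{sector}, and
\begin{equation}\label{rt}
|\partial^\alpha\tilde r|\le C\sigma d^{-|\alpha|}(1+\sigma|t-s|)^2\,\e^{3\sigma|t-s|}.
\end{equation}

\begin{prop}\label{p:add}
We have $\partial\db V_0=\psi+\mO(\gamma)$ and
\[
\pi D=\partial\db V_0+\mO\big(\omega^{-1}(\hh+\e^{-1/C\epsilon})\big).
\]
\end{prop}

\begin{proof}
Let $\Gamma$ consist of the two half-lines $1+\e^{\pm3\pi i/4}\R_+$, oriented upwards. For $s\in\Gamma$ and $t\ge0$,
\begin{equation}\label{wedge}
|\e^{\Phi_0(t)-\Phi_0(s)}|\le C(1+t)^J\min(1,t+\lambda_0)\,\e^{-t-|s|/\sqrt2}.
\end{equation}
We differentiate $V_0$ under the integral and move the contour to $\Gamma$, as in the proof of \eqref{exact}. The pole contributes \eqref{res0} with $t=1$. The remaining integral is $\mO(\gamma)$ by \eqref{dR0} and \eqref{wedge}, since $|t-s|^{-1}$ is locally integrable on $\R_+\times\Gamma$. This proves the first claim.

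\smallskip
\textbf{Case 1: $\sigma\le1/12$.} Move the contour in \eqref{diff} to $\Gamma$. The pole contributes $\ell(1)$, and $\partial\db\ell(1)=\mO(\sigma d^{-2})$ by Proposition \ref{p:slow}. In the integral we have $3\sigma|t-s|\le(t+|s|)/4$, so \eqref{wedge} dominates the exponential in \eqref{rt}. By \eqref{dR0}, \eqref{rt} and \eqref{small},
\[
\partial\db(V-V_0)=\mO\big(\sigma(\gamma+d^{-2})\big)=\mO(\hh/\omega).
\]

\smallskip
\textbf{Case 2: $\sigma>1/12$.} Now \eqref{small} gives
\[
\lambda_0\le\tfrac12,\qquad\gamma=\mO(d^{-2}),\qquad\hh\le\e^{-1/C\epsilon}.
\]
In particular $t_*\ge1/2$. We use \eqref{exact} with $c=t_*$.

Let $k=J+\lceil\hh^{-1}\e^{-c_0/\epsilon}\rceil$, with $c_0>0$ a small constant. By Proposition \ref{p:sing}(i), $\sum_{j\ge k}1/\lambda_j\le1/2$. Therefore
\[
\frac12\le\sum_{j<k}\frac1{t_*+\lambda_j}\le\min\big(k/t_*,\sqrt{k\beta}\big),
\]
so that $t_*\le2k$ and $1/\beta\le4k$. Since $\lambda_j\ge j/C$ for $j\ge J$,
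\[
\ell(t_*)\le\sum_{J\le j<k}\ln(1+Ck/j)+t_*/2\le Ck .
\]
Recall that $\partial\db\Phi(0)=0$. By \eqref{res0} and Proposition \ref{p:slow},
\[
\partial\db\Phi(t_*)=\partial\db\big(\Phi_0(t_*)-\Phi_0(0)\big)+\partial\db\ell(t_*)=\psi+\mO(kd^{-2}).
\]

For the double integral we use the variables $X,Y$ of Lemma \ref{l:saddle}. On the segment $[s,t]$ we have $\ell'(|\mu|)\le\ell'(\Rea\mu)$. So Proposition \ref{p:slow} and Lemma \ref{l:saddle} give
\[
|\partial^\alpha r(t,s)|\le Cd^{-|\alpha|}r(t,t_*)\le Cd^{-|\alpha|}R(t,t_*)\le Cd^{-|\alpha|}\sqrt\varkappa .
\]
Together with \eqref{dR0} and $\beta\le1$, this bounds the bracket in \eqref{exact} by
\[
Cd^{-2}\varkappa\,\big(1+|X-iY|^{-1}\big).
\]
Moreover, since $\lambda_J\asymp1/\epsilon$,
\[
\sum_{i<j}a_ia_j\ge\frac{1-a_0}2\ge\frac{a_1}{4a_0}\ge\frac1{4(1+\lambda_J)^2}\ge\frac{\epsilon^2}C .
\]
Hence $\prod(1+a_jY^2)\ge1+\epsilon^2Y^4/C$. By Lemma \ref{l:saddle}, the double integral is $\mO(\beta^{-1}d^{-2}\epsilon^{-1/2})$. Altogether
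\[
\pi D=\psi+\mO(k\hh\,\epsilon^{-1/2}/\omega),\qquad k\hh\le(J+1)\hh+\e^{-c_0/\epsilon}\le C\e^{-1/C\epsilon}.
\]
Since $\psi=\partial\db V_0+\mO(\hh/\omega)$ in this case, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:gen}]
The first formula of Theorem \ref{t:gen} is Proposition \ref{p:add}. If $\delta\ge h^L$, then $\gamma=\mO(h^\infty)$ by \eqref{small}. So $\partial\db V_0=\Psi_1+\mO(1)$, which gives the pointwise Weyl law.

Now let $J=1$, in either case, and write $\lambda=\lambda_0=\Theta$. At $t=0$, \eqref{dPhi0} gives $\partial\lambda=\sqrt\lambda\,b_{00}$ and $\partial\db\ln\lambda=-\psi$. Hence
\[
|\partial\lambda|^2=\lambda\Psi_2,\qquad\partial\db\lambda=\Psi_2-\lambda\psi,\qquad\partial\db V_0=\partial\db E_1(\lambda)=(\psi+\Psi_2)\e^{-\lambda}.
\]
If $\lambda\le1$, then \eqref{main} follows from Proposition \ref{p:add}, because $\psi=\Psi_1(1+\mO(\hh))\asymp1/\omega$.

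Let $\lambda>1$. Then $\sigma\le\sigma\lambda=\mO(\hh^\infty)$. Move the contour in \eqref{diff} to $\Gamma-\lambda-\frac12$, and keep it fixed while differentiating. No pole is crossed, and the segments $[s,t]$ lie in $\delta^{-2}\mathcal S$. The integrand is
\[
\e^{s-t}\Big(\frac1{s+\lambda}+\frac1{t-s}\Big)\tilde r .
\]
The bracket and its $\lambda$-derivatives are bounded on the contour. There we also have
\[
|\e^{s-t}|\le C\e^{-\lambda}\e^{-t-|s+\lambda|/\sqrt2},\qquad3\sigma|t-s|\le1+\tfrac14(t+|s+\lambda|).
\]
By \eqref{rt},
\[
|\partial\db(V-V_0)|\le C\sigma\e^{-\lambda}\big(|\partial\lambda|^2+|\partial\db\lambda|+d^{-2}\big)\le C\sigma\lambda\,(\psi+\Psi_2)\e^{-\lambda}.
\]
Since $\sigma\lambda=\mO(\hh^\infty)$, this proves \eqref{main}.
\end{proof}

\section{Properties of the density near the boundary}\label{s:bd}
In this section $P$ is Hager's operator and $z\in\Omega$. Note that $M(0)=\delta^2\|A^{-1}\|_\HS^2$. Taking the imaginary part of $((P-z)u|u)$ shows that
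\begin{equation}\label{out}
s_0\ge t_0\ge\dist(z,\Sigma).
\end{equation}

\subsection{The void zone}
\begin{proof}[Proof of Proposition \ref{p:void}]
We have $M(0)\le1-2\theta$, hence $\lambda_0\ge1$ and $\e^{\Phi(t)-\Phi(0)}\le\e^{-2\theta t}$ for $t\ge0$. Take $c=-\theta\lambda_0$ in \eqref{exact}. Since $M(c)\le M(0)/(1-\theta)\le1-\theta$, we have $\Phi(0)-\Phi(c)\le-\theta^2\lambda_0$. So on the contour
\[
|\e^{\Phi(0)-\Phi(s)}|\le\e^{-\theta^2\lambda_0}\lambda_0/|s| .
\]
By \eqref{amp}, the bracket in \eqref{exact} is at most $C_\theta\delta^{-2}/|s|$. Integration gives the bound.

If $z\notin\Sigma$ and $d\ge Ch^{2/3}$, then \eqref{st}, \eqref{count} and \eqref{out} give $M(0)\le C\delta^2/(h\sqrt d)$. This is at most $1/2$ under \eqref{range}. If $d=\mO(h^{2/3})$, then $M(0)=\mO(\delta^2h^{-4/3})$ by Lemma \ref{l:HS} below.
\end{proof}

\subsection{The critical coupling}
Let $\varrho=\kappa^{1/3}h^{2/3}$ and $z=z_0+\varrho\zeta$, and put $\mathcal R(\zeta)=(D_X+iX^2-\zeta)^{-1}$.

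\begin{lem}\label{l:HS}
There are isometries $\mathcal U:L^2(S^1)\to L^2(\R)$, independent of $\zeta$, such that
\[
\varrho\,\mathcal U\Pi(P-z)^{-1}\Pi\,\mathcal U^*\longrightarrow\mathcal R(\zeta)
\]
in Hilbert--Schmidt norm, locally uniformly in $\zeta\in\C$.
\end{lem}

\begin{proof}
Since $\Ima z<\langle v\rangle$, we have, for $x\in[-\pi,\pi]$,
\[
(P-z)^{-1}u(x)=-\frac ih\int_x^\infty\exp\Big(-\frac ih\int_x^{x'}(z-g)\Big)u(x')\,dx' .
\]
The mean of $v$ over an interval containing $\pi$ is bounded below. So the part $x'>\pi$ has kernel $\mO(h^{-1}\e^{-(x'-x)/Ch})$ and Hilbert--Schmidt norm $\mO(1)$. It disappears after multiplication by $\varrho$.

Let $\mathcal U$ be multiplication by $\exp(-\frac ih\int_0^x(z_0-\Rea g))$ on $[-\pi,\pi]$, followed by the unitary change of variables $x=hX/\varrho$ and extension by zero. The remaining part of $\varrho(P-z)^{-1}$ then has the kernel
\[
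-i\,\mathbf 1_{X<X'}\exp\Big(-i\zeta(X'-X)-\int_X^{X'}\varrho^{-1}v(hX''/\varrho)\,dX''\Big),\qquad|X|,|X'|<\pi\varrho/h .
\]
As $\varrho^{-1}v(hX/\varrho)\to X^2$, this converges pointwise to the kernel of $\mathcal R(\zeta)$. Since $v(x)\ge x^2/C$, it is dominated by $\mathbf 1_{X<X'}\exp(C(X'-X)-(X'^3-X^3)/C)$, which is square integrable.

Finally, $\mathcal U\Pi\,\mathcal U^*\to1$ strongly. Indeed, for $\phi\in C_0^\infty(\R)$ we have $T^k\mathcal U^*\phi=\mO(\varrho^k)$ for all $k$, so $\mathcal U^*\phi$ is localized.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:airy}]
By Lemma \ref{l:HS},
\[
\e^{\Phi(t)-\Phi(0)}=\e^{-t}\det\big(1+t\delta^2A^{-1}(A^{-1})^*\big)\longrightarrow\e^{-t}\det\big(1+t\tau^2\mathcal R(\zeta)\mathcal R(\zeta)^*\big)
\]
locally uniformly in $t$ and $\zeta$. The derivatives in $\zeta,\bar\zeta$ converge too, because the resolvents are holomorphic in $\zeta$. By a gauge transformation, the limit equals $\e^{-t}\prod_j(1+t\tau^2/\mu_j(\Ima\zeta))$.

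The lemma also shows that $\lambda_0\asymp1$, that $M(0)=\mO(1)$, and that $M(t)\le1/2$ for $t$ larger than a constant. Fix a small $c<0$. By \eqref{amp}, the integrand of \eqref{exact} is $\mO(\varrho^{-2}\e^{-t/2}|s|^{-2})$, and that of \eqref{V} is $\mO(\e^{-t/2}|s|^{-2})$. By dominated convergence, $V$ and $\partial_\zeta\partial_{\bar\zeta}V=\pi\varrho^2D$ both converge locally uniformly. The limit of $V$ is $V((\mu_j(\Ima\zeta)/\tau^2)_j)$, and the theorem follows.
\end{proof}

\subsection{Larger coupling constants}
\begin{proof}[Proof of Theorem \ref{t:free}]
In case (a) put $z=z_0+\varrho\zeta$ and $\Sigma_\infty=\{\Ima\zeta\ge0\}$. In case (b) put $\varrho=1$, $z=\zeta$ and $\Sigma_\infty=\Sigma$. In both cases $n:=\varrho^2/\delta^2\to\infty$. For $\zeta\in\Sigma_\infty$ we have $I(0,\zeta)=\infty$, since $\nu$ gives mass at least $r^2/C$ to the disc of small radius $r$ about $\zeta$.

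\smallskip
\textbf{Step I: a Weyl law for the singular values.} We claim that, vaguely,
\begin{equation}\label{weyl}
\frac1n\sum_j\delta_{s_j^2/\varrho^2}\longrightarrow\text{the image of $\nu$ under }w\mapsto|w-\zeta|^2 .
\end{equation}
In case (a) put $x=\sqrt{\varrho/\kappa}\,X$. By \eqref{witten}, on each arc $\varrho^{-2}(P-z)^*(P-z)$ is gauge equivalent to $(n^{-1}D_X)^2+U_h(X)$. Here $U_h\to(X^2-\Ima\zeta)^2$ locally uniformly, and $U_h\ge X^4/C-C$. Dirichlet--Neumann bracketing gives \eqref{weyl} for the $t_j$, and \eqref{st} transfers it to the $s_j$. By \eqref{count}, the measure on the left gives mass $\mO(\mu^{3/4})$ to $[0,\mu]$ for $\mu\ge1$.

In case (b) we compute the moments $\tr(A^*A)^l$ in the Fourier basis. All diagonal entries are bounded. Locally uniformly in $|hk|<C_1$, the $k$-th entry equals that of $((P-z)^*(P-z))^l$ up to $\mO(h^\infty)$. It is therefore $\frac1{2\pi}\int|p(x,hk)-z|^{2l}dx+\mO(h)$. Summation over $k$ gives \eqref{weyl}.

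\smallskip
\textbf{Step II: convergence of derivatives.} Put
\[
I_h(\mu,\zeta)=M(n\mu)=\delta^2\tr(\varrho^2\mu+A^*A)^{-1}.
\]
By Step I and \eqref{out}, $I_h\to I$ on the open set $\{\mu>-\dist(\zeta,\Sigma_\infty)^2\}$. Locally on this set, $G=(\varrho^2\mu+A^*A)^{-1/2}$ satisfies $G=\mO(1/\varrho)$ and $AG=\mO(1)$. Also $\partial_\zeta^kA=\mO(\varrho)$ for $k\ge1$. So every derivative of $I_h$ is $\mO(\delta^2\tr G^2)=\mO(1)$, and $I_h\to I$ in $C^\infty$.

Where $I(0,\zeta)<1$ we have $\Theta\ge n/C$ by \eqref{out}, and Proposition \ref{p:void} gives $\delta^2D\to0$.

\smallskip
\textbf{Step III: the saddle point.} Let $\zeta_h\to\zeta$ with $I(0,\zeta)\ge1$, and let $\mu_*\ge0$ solve $I(\mu_*,\zeta)=1$. The point $(\mu_*,\zeta)$ lies in the open set of Step II. Hence
\[
t_*/n\to\mu_*,\qquad n\beta\to|\partial_\mu I|,\qquad t_*+\lambda_0\asymp n,\qquad a_0=\mO(1/n).
\]
Also $t_*\ge-\lambda_0/2$ for small $h$, so we may take $c=t_*$ in \eqref{exact}.

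By \eqref{dPhi}, $0\le\delta^2\partial\db\Phi(n\mu)\le CI_h(\mu,\zeta_h)$ for $\mu\ge0$. The right side is uniformly small for large $\mu$. We may therefore integrate the convergence of Step II in $\mu$, and obtain
\[
\delta^2\partial\db\Phi((t_*)_+)\longrightarrow-\int_{\mu_*}^\infty\partial_\zeta\partial_{\bar\zeta}I\,d\mu=\mu_*|\partial_\mu I| .
\]

In the double integral we use the variables $X,Y$ of Lemma \ref{l:saddle}. Once $a_0\le1/4$, concavity of the logarithm gives $\prod(1+a_jY^2)^{-1/2}\le(1+Y^2/4)^{-2}$. By \eqref{amp}, both $\partial R\,\db R$ and $\partial\db R$ are $\mO(\varkappa/(n\delta^2))$. So the term with $\partial\db R/(t-s)$ contributes $\mO(n^{-1/2}\delta^{-2})$, and dominated convergence applies to the other term. For fixed $X,Y$, formula \eqref{dR} shows that
\[
\varrho\,\partial R(t,s)=\varrho\,\partial M(t_*)+\mO(n^{-1/2})\longrightarrow\partial_\zeta I ,
\]
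and similarly for $\db R$. The domain of integration is $X>-t_*\sqrt\beta$. Therefore
\begin{equation}\label{final}
\pi\delta^2D=\mu_*|\partial_\mu I|+\frac{|\partial_\zeta I|^2}{|\partial_\mu I|}\cdot\frac12\erfc\big(-t_*\sqrt{\beta/2}\big)+o(1).
\end{equation}
If $\mu_*>0$, then $t_*\sqrt\beta\to\infty$, and the limit is $\pi\mathcal B_\nu(\zeta)$. This proves (b) and the first statement of (a).

\smallskip
\textbf{Step IV: the edge.} In case (a), $I(0,i\eta)=\frac\pi2|\eta|^{-1/2}$ for $\eta<0$. This equals $1$ at $\eta=-\pi^2/4$, and at that point
\[
\partial_\eta I=2/\pi^2,\qquad\partial_\mu I=-3/\pi^4,\qquad|\partial_\zeta I|^2/|\partial_\mu I|=1/3 .
\]
Step II yields $y_h$, at which $M(0)=1$, that is, $t_*=0$. Lowering $\Ima z$ by $\delta\theta$ lowers $\eta$ by $\theta n^{-1/2}$. By the implicit function theorem,
\[
-t_*\sqrt{\beta/2}\longrightarrow\frac{\theta\,\partial_\eta I}{\sqrt{2|\partial_\mu I|}}=\sqrt{\tfrac23}\,\theta .
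\]
Now \eqref{final} with $\mu_*=0$ completes the proof of (a).

\smallskip
\textbf{Step V: case (c).} Here $\lambda_j=\mO(\delta^{-2})=o(N)$, so $t_*\sim N$ and $\beta\sim1/N$. Since $\|\Pi^\perp g\Pi\|_\HS=\mO(1)$, we have $\|A'\|_\HS^2\sim N$. Then \eqref{dPhi} gives $\delta^2\partial\db\Phi(t_*)\to1$. The double integral is dominated as in Step III, with $n=N$. It is $o(\delta^{-2})$, because $\delta\sqrt N\,\partial R$ and $\delta\sqrt N\,\db R$ tend to $0$ for fixed $X,Y$ by \eqref{dR}.
\end{proof}

\end{document}
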